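\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{\bf The Law of Robustness under General Perturbations and Data Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of robustness of Bubeck and Sellke states that a model needs about $nd$ parameters to fit $n$ noisy labels robustly in dimension $d$. It concerns Euclidean perturbations and relies on isoperimetry. This paper determines how the law depends on the perturbation norm and on the data, with model size measured by description length. For every norm, the largest attainable perturbation radius is given by an information-constrained Gaussian width of the dual ball. The formula is sharp up to absolute constants for Gaussian inputs, and up to powers of $\log d$ for all log-concave inputs, as soon as it exceeds an explicit threshold. It shows that isoperimetric bounds are off by a power of $d$ under $\ell_p$-perturbation with $2<p<\infty$. Under $\ell_\infty$-perturbation the factor $d$ disappears: for Gaussian inputs and $n$ polynomial in $d$, a ReLU network with $O(n)$ nonzero weights attains the best possible radius up to a constant. For an arbitrary input distribution, the necessary size is characterized by a covering number, up to a factor $\log n$ and constant changes in the parameters.
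\end{abstract}

\section{Introduction}

Models that resist adversarial attacks tend to be larger than models that only fit the data \citep{madry}. A standard way to study this effect is to ask a model to memorize noise. Let $X_1,\dots,X_n$ be independent draws from a distribution $\mu$ on $\R^d$, and let $Y_1,\dots,Y_n$ be independent uniform signs, independent of the inputs. For a class $\cC$ of classifiers $g:\R^d\to\{-1,1\}$, the adversarial training problem is
\begin{equation}\label{AT}
\min_{g\in\cC}\err_\delta(g),\qquad \err_\delta(g)=\frac1n\sum_{i=1}^n\ \max_{\|\Delta\|<\delta}\mathbb{I}\big(g(X_i+\Delta)\ne Y_i\big),
\end{equation}
where $\|\cdot\|$ is the perturbation norm and $\delta$ is the radius. How large must $\cC$ be for this minimum to be small?

\citet{bln} conjectured an answer for two-layer networks on spherical data. \citet{bs} proved a version for all smoothly parametrized models. If the inputs concentrate like the uniform measure on the unit sphere, then a model with $P$ parameters of polynomial size that fits the labels has Euclidean Lipschitz constant at least of order $\sqrt{nd/P}$, up to logarithms. The parameters enter only through the logarithm of a covering number, which we call the size of the model.

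This leaves the role of the geometry open. The attack most often used in practice is $\ell_\infty$, and data need not be isotropic or isoperimetric. \citet{bln} list the dependence of the law on the data as an open problem. A concentration argument can be repeated in other geometries, but it yields only a one-sided bound, and we will see that this bound can miss the truth by a power of $d$.

Our interest in general norms is motivated by the analysis of \citet{xh} for generalized linear models. They replace the worst-case perturbation by a penalty on the dual norm of the input gradient. The shape of the dual ball then explains why $\ell_\infty$-perturbation produces sparsity, and reweighting the coordinates by a pilot estimate improves the estimator. We show that the dual ball also determines the law of robustness, for models of any form. The gradients of a robust model lie in the dual ball, and a model of size $B$ has on average $B/n$ nats per observation with which to align them with the data. The best possible alignment is a number $\omega(B/n)$, and this number is the largest attainable radius.

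The upper bound on the radius holds for Gaussian and log-concave inputs under every norm. It is matched by a two-step construction, which chooses a dual vector adapted to each observation and then takes a maximum. For standard Gaussian inputs and radius $\varepsilon d^{1/p}$ in $\ell_p$, the necessary and sufficient size is about $nd\varepsilon^{\max(2,p)}$ for $p<\infty$, whereas isoperimetry gives $nd^{2/p}\varepsilon^2$ for $p>2$. For $p=\infty$, size $O(n\log(nd))$ is enough. Our last result removes all assumptions on $\mu$. Together these results answer the question of \citet{bln} in the formulation of \citet{bs}, where size is description length. They do not address the width of a two-layer network.

\subsection{Related Work}

Several papers extend \citet{bs} in the Euclidean norm. \citet{whz} drop isoperimetry and lose the factor $d$. \citet{peter} treats log-concave inputs through a Poincar\'e inequality and retains the rate after a burn-in on the sample size. Our log-concave result covers all norms, needs no burn-in relative to the model size, and comes with a construction, at the price of powers of $\log d$. \citet{kls} bring mutual information into the law in order to study pruning. \citet{shmalo} allows unbounded weights in two-layer piecewise-linear networks, a direction complementary to ours. \citet{eys} and \citet{kmy} study robust memorization of worst-case data sets by ReLU networks.

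The proofs combine known tools. The Gaussian rotation in Proposition \ref{reg} is the Maurey--Pisier argument \citep{pisier86}. Dividing an information budget among independent observations follows \citet{xr}. Gaussian widths under an information constraint are studied by \citet{liu}, and we claim no novelty for Lemma \ref{width}, whose last part uses a first-index sampling argument in the style of \citet{hjmr}. The passage to log-concave inputs rests on the transport map of \citet{ms}. Comparisons between log-concave and Gaussian norms, of which we use a crude form, appear in \citet{el} and \citet{bk}. The covering number in Section \ref{general} is related to identification from compressed data \citep{ayz}.

\subsection{Notations and Definitions}

Throughout, $d\ge2$ and $n\ge16$. Logarithms are natural, and $I(\cdot\,;\cdot)$ is mutual information. The letters $c,C$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$. We write $\asymp_p$ when the constants depend on $p$. The dual norm is $\|w\|_*=\max_{\|x\|\le1}\ip wx$, and the dual ball is $\{w:\|w\|_*\le1\}$. Distances and Lipschitz constants refer to $\|\cdot\|$, and $A^r=\{x:\dist(x,A)<r\}$.

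A class $\cC$ is a finite set of Borel classifiers. It may depend on $\mu$, $n$, $\delta$ and the norm, but not on the sample. Its size is $\log|\cC|$. We set
\[
R_n(\cC,\delta)=\E\min_{g\in\cC}\err_\delta(g).
\]
The minimum is within $O_p(n^{-1/2})$ of its mean, since one observation changes it by at most $1/n$. The optimal radius at size $B>0$ is
\[
\delta^*(n,B)=\sup\{\delta:\ R_n(\cC,\delta)\le 1/4\text{ for some }\cC\text{ of size at most }B\},
\]
with $\sup\emptyset=0$.

\subsection{Organization of this Paper}

Section \ref{regsec} recalls the regularization effect and proves a bound on memorization. Section \ref{law} states the law for general norms and evaluates it in examples. Section \ref{adaptive} gives the matching construction, and Section \ref{general} treats arbitrary distributions. Section \ref{dis} lists what remains open. All proofs are in the Appendix.

\section{Regularization Effect and the Dual Ball}\label{regsec}

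This section introduces the quantity that replaces the isoperimetric constant.

For a function with uniformly continuous gradient, the regularization effect \citep[Proposition 2.1]{xh} is the expansion
\begin{equation}\label{effect}
\sup_{\|\Delta\|\le\delta}f(x+\Delta)=f(x)+\delta\|\nabla f(x)\|_*+o(\delta).
\end{equation}
Here the adversary knows the gradient and aligns $\Delta$ with it. In our setting the roles are reversed. The perturbation is random, and the learner aligns the gradient with it using limited information.

Fix a positive definite matrix $\Sigma$ and let $\Gamma\sim\mathcal N(0,\Sigma)$. For $h\ge0$, define
\begin{equation}\label{omega}
\omega(h)=\sup\big\{\E\ip W\Gamma:\ \|W\|_*\le1,\ I(W;\Gamma)\le h\big\},
\end{equation}
where the supremum runs over joint laws of $(W,\Gamma)$. Also let $\sigma=\max_{\|w\|_*\le1}(w^\top\Sigma w)^{1/2}$.

\begin{lemma}\label{width}
The function $\omega$ is nondecreasing and satisfies the following.
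\begin{enumerate}
\item[(a)] $\omega(h)\le\min\{\sigma\sqrt{2h},\,\E\|\Gamma\|\}$.
\item[(b)] $\omega(th)\le\sqrt t\,\omega(h)$ for $t\ge1$.
\item[(c)] If $h\ge C$, the dual ball has a finite symmetric subset $T$ with $\log(|T|+1)\le h$ and $\E\max_{w\in T}\ip w\Gamma\ge c\,\omega(h)$.
\end{enumerate}
\end{lemma}

Thus $\omega(h)$ is essentially the largest Gaussian width of $e^h$ points in the dual ball. The value $\sigma\sqrt{2h}$ in (a) is what Gaussian concentration provides. It depends only on the longest direction of the dual ball, while $\omega$ also accounts for how many long directions there are.

We use the following condition on the inputs.

\begin{assumption}\label{ass}
The distribution $\mu$ is a limit, in the $1$-Wasserstein distance, of laws of vectors $\Sigma^{1/2}\Phi(G)$. Here $G$ is standard Gaussian in some $\R^N$, and $\Phi:\R^N\to\R^d$ is continuously differentiable with $\E\|D\Phi(G)\|_{\rm op}^2\le\kappa^2$.
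\end{assumption}

The distribution $\mathcal N(0,\Sigma)$ satisfies Assumption \ref{ass} with $\kappa=1$. The derivative is bounded only on average, which permits exponential tails.

\begin{proposition}\label{lc}
Every log-concave distribution with covariance $\Sigma$ satisfies Assumption \ref{ass} with $\kappa\le(C\log d)^{C}$.
\end{proposition}

\begin{proposition}[Regularization Effect under Limited Information]\label{reg}
Under Assumption \ref{ass}, let $\cF$ be a set of at most $e^B$ functions that are $1$-Lipschitz, with $B>0$. Then, for every sample size $n\ge1$,
\[
\E\max_{f\in\cF}\frac1n\sum_{i=1}^nY_i\Big(f(X_i)-\int f\,d\mu\Big)\le3\kappa\,\omega(B/n).
\]
\end{proposition}

The proof moves each observation along a path to an independent copy. At every point of the path the velocity is Gaussian given the position. The first-order change of $f$ is then a pairing of the type that appears in \eqref{omega}.

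\section{Law of Robustness under General Norms}\label{law}

This section states the law and computes it for $\ell_p$ norms and for anisotropic data.

\begin{theorem}[Necessary Size]\label{nec}
Under Assumption \ref{ass}, every class $\cC$ of size at most $B$ satisfies
\[
R_n(\cC,\delta)\ge\frac12-\frac{3\kappa\,\omega(B/n)}{2\delta}-\frac1{2\sqrt n}.
\]
In particular, $\delta^*(n,B)\le12\kappa\,\omega(B/n)$.
\end{theorem}

The same bound applies to Lipschitz constants.

\begin{corollary}\label{lip}
Under Assumption \ref{ass}, let $0<\varepsilon\le1$ and $n\ge64/\varepsilon^2$. Let $\cF$ be a set of real functions whose truncations to $[-1,1]$ can be covered by $e^B$ uniform balls of radius $\varepsilon/16$. With probability at least $1-e^{-n\varepsilon^2/128}$, every $f\in\cF$ with $\frac1n\sum_i(f(X_i)-Y_i)^2\le1-\varepsilon$ has Lipschitz constant at least
\[
\frac{\varepsilon}{24\kappa\,\omega(B/n)}.
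\]
\end{corollary}

For a model with $P$ parameters of polynomial size, as in \citet{bs}, one has $B=O(P\log(nd/\varepsilon))$. The Euclidean norm with $\Sigma=I_d/d$ gives $\omega(h)\le\sqrt{2h/d}$, which recovers their rate. The next theorem shows that $\omega$ is the right quantity for every norm.

\begin{theorem}[Optimal Radius]\label{main}
Let $\|\cdot\|$ be any norm and let $B\ge Cn$.
\begin{itemize}
\item If $\mu$ is Gaussian with covariance $\Sigma$, then
\[
c\,\omega(B/n)-3\sigma\sqrt{\log n}\ \le\ \delta^*(n,B)\ \le\ 12\,\omega(B/n).
\]
\item If $\mu$ is log-concave with covariance $\Sigma$, then, with $\Lambda=(C\log d)^C$,
\[
\Lambda^{-1}\omega(B/n)-\Lambda\sigma\log n\ \le\ \delta^*(n,B)\ \le\ \Lambda\,\omega(B/n).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The subtracted terms are the price of keeping the observations apart. Some such term is needed. For fixed $d$ the width $\omega(B/n)$ has constant order, while nearest neighbors approach each other as $n$ grows. Theorem \ref{any} below covers this regime as well.
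\end{remark}

Above these thresholds, a log-concave distribution therefore affects the law only through its covariance, up to powers of $\log d$. In the isotropic Euclidean case the optimal radius is $\sqrt{\min(B/n,d)}$ up to such factors, although single coordinates may have exponential tails.

\subsection{Sparsity under $\ell_p$-Perturbation}

For $\ell_p$ norms the threshold reduces to a logarithmic size per observation.

\begin{corollary}[$\ell_p$-Perturbation]\label{lp}
Let $\mu=\mathcal N(0,I_d)$, $\|\cdot\|=\|\cdot\|_p$ and $h=B/n$, and suppose that $C\log(nd)\le h\le d$.
\begin{itemize}
\item If $1\le p\le2$, then $\delta^*(n,B)\asymp d^{1/p-1/2}\sqrt h$.
\item If $2<p<\infty$, then $\delta^*(n,B)\asymp_p h^{1/p}\big(\log(ed/h)\big)^{1/2-1/p}$.
\item If $p=\infty$ and $\log n\le\sqrt d$, then $\delta^*(n,B)\asymp\sqrt{\log d}$. No larger size improves this order.
\end{itemize}
In each case the stated order is attained with zero adversarial training error, with probability at least $1-n^{-2}$. For $p=\infty$ it is attained by the sign of a ReLU network with $O(n\log(nd)/\log d)$ nonzero weights.
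\end{corollary}

Write $\delta=\varepsilon d^{1/p}$, so that for finite $p$ the number $\varepsilon$ measures the radius against the typical norm of an input. In the range of the corollary, the necessary and sufficient size per observation has order
\[
d\varepsilon^2\quad(1\le p\le2),\qquad\qquad \frac{d\varepsilon^p}{(\log(e/\varepsilon))^{p/2-1}}\quad(2<p<\infty).
\]
For $p>2$, concentration gives only $d^{2/p}\varepsilon^2$. At a constant relative radius, the full factor $d$ is thus needed for every fixed finite $p$.

For $p=\infty$ that factor disappears. The dual ball is the $\ell_1$ ball, and nearly all of its width is carried by very sparse vectors. This is the feature that produces variable selection in \citet{xh}. Here it means that a few coordinates per observation give the best possible robustness. In this model, the cost of memorization does not explain a need for $d$-fold overparametrization under $\ell_\infty$ attacks.

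\subsection{Anisotropic Data}

\begin{corollary}[Effective Dimension]\label{cov}
Let $\|\cdot\|=\|\cdot\|_2$, let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\Sigma$, and put $S(h)=\sum_{j\le\min(h,d)}\lambda_j$. Then $\omega(h)\asymp\sqrt{S(h)}$ for $h\ge1$. If $\mu$ is Gaussian and $S(B/n)\ge C\lambda_1\log n$, then $\delta^*(n,B)\asymp\sqrt{S(B/n)}$.
\end{corollary}

The overparametrization factor at radius $\delta$ is therefore the number of principal components needed to accumulate variance of order $\delta^2$. For $\lambda_j=j^{-a}$ with $0<a<1$, this number has order $\delta^{2/(1-a)}$. Concentration sees only $\lambda_1$ and gives $\delta^2$.

\section{Adaptive Construction}\label{adaptive}

This section describes the classifiers that attain the radii of Section \ref{law}.

Let $\mu$ be centered and let $X\sim\mu$. Fix a finite subset $T$ of the dual ball, and suppose that $m=\E\max_{w\in T}\ip wX$ is positive. The construction has two steps.
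\begin{itemize}
\item \textbf{Step 1:} For each $i$ with $Y_i=1$, choose $w_i\in\arg\max_{w\in T}\ip w{X_i}$, breaking ties by a fixed order.
\item \textbf{Step 2:} Put $f(x)=\max_{i:Y_i=1}\ip{w_i}x-m/2$. Predict $1$ where $f>0$ and $-1$ elsewhere. If no label is positive, predict $-1$ everywhere.
\end{itemize}
For a linear function, \eqref{effect} holds with no remainder. Each score therefore moves by less than $\delta$ under attack. Unlike the pilot weights of \citet{xh}, the weights in Step 1 change from one observation to the next. For $\ell_p$ with $p>2$, they select large coordinates of that observation.

\begin{proposition}[Adaptive Construction]\label{con}
The possible outputs form a class of size at most $n\log(|T|+1)$. The output $g$ satisfies
\[
\E\err_{m/4}(g)\le\PP\Big(\max_{w\in T}\ip wX<\frac{3m}4\Big)+n\max_{w\in T}\PP\Big(\ip wX>\frac m4\Big).
\]
If $\mu=\mathcal N(0,\Sigma)$ and $m\ge12\sigma_T\sqrt{\log n}$, where $\sigma_T^2=\max_{w\in T}w^\top\Sigma w$, then the right side is at most $n^{-3}$. In this case $\err_{m/4}(g)=0$ with probability at least $1-n^{-2}$.
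\end{proposition}

\begin{remark}
When the margin conditions in the proof hold for all observations, the truncation of $4f/m$ to $[-1,1]$ interpolates the labels and is $(4/m)$-Lipschitz. So Corollary \ref{lip} is sharp as well. For a general norm the set $T$ is part of the architecture. For $\ell_p$ norms it is explicit.
\end{remark}

\section{Arbitrary Distributions}\label{general}

This section shows that treating the observations one at a time is nearly optimal for every $\mu$.

Let $H(r,\alpha,\eta)$ be the least value of $\log|\cA|$ over finite families $\cA$ of Borel sets such that
\[
\mu\Big(\bigcup_{A\in\cA}A\Big)\ge1-\eta\qquad\text{and}\qquad\mu(A^r)\le\alpha\ \text{ for all }A\in\cA.
\]
This is the cost of describing a typical input well enough to certify that it is at distance at least $r$ from all but a fraction $\alpha$ of the population. Let $B^*(n,\delta,\eta)$ be the least size of a class with $R_n(\cC,\delta)\le\eta$. Both quantities are infinite if no admissible family exists.

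\begin{theorem}[Law for an Arbitrary Distribution]\label{any}
For every norm, every $\mu$, every $\delta>0$, every $0<\eta<1$ and every $n\ge1000/\eta$,
\begin{align}
B^*(n,\delta,\eta)&\le n\Big[H\Big(2\delta,\frac\eta n,\eta\Big)+\log2\Big],\label{anyup}\\
B^*\Big(n,\delta,\frac\eta{10}\Big)&\ge\frac{\eta n}{40\log n}\,H\Big(\delta,\frac{1000}{\eta n},\eta\Big)-2n\log\log n.\label{anylow}
\end{align}
\end{theorem}

Isoperimetry bounds $H$ from below by showing that every admissible set has small measure. Theorem \ref{any} says that the relevant quantity is the number of such sets needed to cover the data. This number can be much larger than the reciprocal of the largest admissible measure. The proof uses only the triangle inequality, so it is valid in any separable metric space.

\begin{remark}
A factor $\log n$ between $B^*$ and $nH$ does occur. Fix $\eta$, and let $\mu$ be uniform on $\lceil10n/\eta\rceil$ points at mutual distance at least $2\delta$. The class of all labelings has size $O(n)$ and error at most $\eta/10$. Both covering numbers in the theorem have order $\log n$.
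\end{remark}

\section{Discussions}\label{dis}

The dual ball that describes the regularization effect of adversarial training also fixes the size that robust memorization requires. This gives the law of robustness for all norms under Gaussian and log-concave inputs, and a covering number extends it to all distributions.

Some questions remain. We do not know the smallest possible $\Lambda$ in Theorem \ref{main}. Description length also ignores restrictions on the architecture. In particular, we do not determine how many neurons a two-layer network needs under $\ell_\infty$-perturbation, since the network in Corollary \ref{lp} uses logarithmic depth to compute a maximum. Finally, our results concern the training error on random labels and make no claim about robust test error.

\appendix
\section{Proofs}

We repeatedly use two facts about information. First, if $V_1,\dots,V_n$ are independent and $F$ takes at most $e^B$ values, then
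\begin{equation}\label{budget}
\sum_{i=1}^nI(F;V_i)\le I(F;V_1,\dots,V_n)\le B.
\end{equation}
Second, the Donsker--Varadhan inequality states that $\E_P\phi\le D(P\|Q)+\log\E_Qe^\phi$.

\subsection{Proof of Lemma \ref{width}}

\begin{proof}
Monotonicity is clear. Write $\Gamma=\Sigma^{1/2}G$, where $G$ has the standard Gaussian law $\gamma$.

\textbf{Part (a).} Let $I(W;G)\le h$ and $U=\E[G\mid W]$. Donsker--Varadhan with a linear function gives $\|U\|_2^2\le2D(P_{G|W}\|\gamma)$. Hence
\begin{equation}\label{drift}
\E\|U\|_2^2\le2h,\qquad \E\ip W\Gamma=\E\ip W{\Sigma^{1/2}U}\le\E\|\Sigma^{1/2}U\|.
\end{equation}
Since $\|\Sigma^{1/2}U\|\le\sigma\|U\|_2$, the first bound follows. The second follows from $\ip W\Gamma\le\|\Gamma\|$.

\textbf{Part (b).} Let $I(W;G)\le th$, and put $G'=t^{-1/2}G+(1-1/t)^{1/2}G''$ with $G''\sim\gamma$ independent of $(W,G)$. By the Gaussian logarithmic Sobolev inequality, this Ornstein--Uhlenbeck step multiplies relative entropy with respect to $\gamma$ by at most $1/t$. Applying this to $P_{G|W}$ gives $I(W;G')\le h$. Also $\E\ip W{\Sigma^{1/2}G'}=t^{-1/2}\E\ip W\Gamma$, which proves (b).

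\textbf{Part (c).} Let $A$ be a large absolute constant, let $h\ge2A$, and put $h_0=h/(2A)\ge1$ and $\omega_0=\omega(h_0)$. Take $w$ attaining $\sigma$. The choice $W=\sign(\ip w\Gamma)w$ shows that $\sigma\le\sqrt{\pi/2}\,\omega_0$.

Choose $(W,\Gamma)$ in \eqref{omega} with $I(W;\Gamma)\le h_0$ and $\E\ip W\Gamma\ge3\omega_0/4$. Let $W_1,W_2,\dots$ be independent copies of $W$, independent of $(W,\Gamma)$, and define
\[
q(w,x)=\PP\big(\ip{W_1}x\ge\ip wx\big),\qquad\tau=\min\{a:\ip{W_a}\Gamma\ge\ip W\Gamma\}.
\]
Under the product of the marginals of $(W,\Gamma)$ we have $\PP(q\le s)\le s$, and so $\E q^{-1/2}\le2$. Under the joint law, Donsker--Varadhan then gives $\E\log(1/q)\le2h_0+2\log2\le4h_0$. Given $(W,\Gamma)$, the index $\tau$ is geometric with mean $1/q$. Therefore $\E\log\tau\le4h_0$.

Put $N_j=\lfloor\exp(4^jAh_0)\rfloor$ and $M_j=\max_{a\le N_j}|\ip{W_a}\Gamma|$. Markov's inequality gives $\PP(\tau>N_j)\le p_j:=4^{1-j}/A$. Moreover,
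\[
\ip W\Gamma\le M_0+\sum_{j\ge0}M_{j+1}\mathbb{I}(\tau>N_j).
\]
Condition on the sequence $(W_a)$. By (b), the mean of $M_{j+1}$ is at most $\omega(\log(2N_{j+1}))\le2^{j+1}\sqrt{2A}\,\omega_0$. By the Gaussian Poincar\'e inequality, its variance is at most $\sigma^2$. The Cauchy--Schwarz inequality yields
\[
\sum_{j\ge0}\E\big[M_{j+1}\mathbb{I}(\tau>N_j)\big]\le\sum_{j\ge0}\Big(p_j2^{j+1}\sqrt{2A}\,\omega_0+\sigma\sqrt{p_j}\Big)\le\frac{28\,\omega_0}{\sqrt A}.
\]
With $A=112^2$ we obtain $\E M_0\ge\omega_0/2$. Some realization of $T=\{\pm W_a:a\le N_0\}$ therefore has width at least $\omega_0/2$, which by (b) is at least $\omega(h)/(2\sqrt{2A})$. Finally, $\log(|T|+1)\le Ah_0+\log3\le h$.
\end{proof}

\subsection{Proof of Proposition \ref{lc}}

\begin{proof}
After an affine change of variables, assume that $\mu$ is centered and $\Sigma=I_d$. Conditioning on large balls and renormalizing approximates $\mu$, in the $1$-Wasserstein distance, by compactly supported isotropic log-concave laws. It suffices to treat such a law.

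We use the following result of \citet{ms}. For every compactly supported isotropic log-concave law on $\R^d$, the Brownian transport map $\Psi$ pushes Wiener measure forward to that law. The map is Malliavin differentiable, and its derivative, as an operator from the Cameron--Martin space to $\R^d$, satisfies $\E\|D\Psi\|_{\rm op}^2\le(C\log d)^C$.

Fix an orthonormal basis of the Cameron--Martin space. Take the conditional expectation of $\Psi$ given the first $N$ Gaussian coordinates, and then apply the Ornstein--Uhlenbeck semigroup for time $1/N$. The result is a smooth map $\Phi_N:\R^N\to\R^d$, and $\Phi_N\to\Psi$ in $L^2$. By Jensen's inequality, neither operation increases the mean squared operator norm of the derivative.
\end{proof}

\subsection{Proof of Proposition \ref{reg}}

\begin{proof}
The left side is continuous in $\mu$ for the $1$-Wasserstein distance, and in each $f$ for the uniform norm. Mollification preserves Lipschitz constants. We may therefore assume that $X_i=\Sigma^{1/2}\Phi(G_i)$ and that every $f\in\cF$ is smooth, with $\|\nabla f\|_*\le1$.

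Let $G_i'$ be independent copies of the $G_i$. For $\theta\in[0,\pi/2]$, put
\[
Z_i=G_i\sin\theta+G_i'\cos\theta,\qquad V_i=G_i\cos\theta-G_i'\sin\theta,\qquad x_i=\Sigma^{1/2}\Phi(Z_i).
\]
For each $\theta$, the vectors $Z_1,V_1,\dots,Z_n,V_n$ are independent and standard Gaussian. By Jensen's inequality we may replace $\int f\,d\mu$ by $f(\Sigma^{1/2}\Phi(G_i'))$. Differentiating along the path then bounds the left side by
\begin{equation}\label{path}
\int_0^{\pi/2}\E\max_{f\in\cF}\frac1n\sum_{i=1}^nY_i\ip{\nabla f(x_i)}{\Sigma^{1/2}D\Phi(Z_i)V_i}\,d\theta.
\end{equation}

Fix $\theta$ and condition on all $Z_i$ and $Y_i$. Let $s_i=\|D\Phi(Z_i)\|_{\rm op}$. The vectors $D\Phi(Z_i)V_i$ are independent centered Gaussians with covariances at most $s_i^2I_d$. Adding independent centered Gaussians can only increase the expected maximum. The conditional expectation in \eqref{path} is thus at most
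\[
\E\max_{f\in\cF}\frac1n\sum_{i=1}^ns_i\ip{Y_i\nabla f(x_i)}{\Gamma_i},
\]
where the $\Gamma_i$ are independent with law $\mathcal N(0,\Sigma)$.

Let $\widehat f$ attain this maximum, and put $W_i=Y_i\nabla\widehat f(x_i)$, $h_i=I(W_i;\Gamma_i)$ and $h=B/n$. Each $W_i$ lies in the dual ball, and \eqref{budget} gives $\sum_ih_i\le nh$. By Lemma \ref{width}(b),
\[
\E\ip{W_i}{\Gamma_i}\le\omega(h_i)\le\omega(h)\sqrt{1+h_i/h}.
\]
By Cauchy--Schwarz, the conditional expectation is at most $\omega(h)(2n^{-1}\sum_is_i^2)^{1/2}$. Its mean is at most $\sqrt2\,\kappa\,\omega(h)$. Integrating over $\theta$ gives the constant $\pi/\sqrt2<3$.
\end{proof}

\subsection{Proofs of Theorem \ref{nec} and Corollary \ref{lip}}

\begin{proof}[Proof of Theorem \ref{nec}]
For $g\in\cC$, let $f_g(x)$ be the truncation to $[-\delta,\delta]$ of
\[
\dist(x,\{g=-1\})-\dist(x,\{g=1\}).
\]
This function is $1$-Lipschitz, because a segment joining points of opposite classes meets the closures of both classes. If observation $i$ contributes no error to $\err_\delta(g)$, then $Y_if_g(X_i)=\delta$. In every case $Y_if_g(X_i)\ge-\delta$. Hence
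\[
\delta\big(1-2\err_\delta(g)\big)\le\frac1n\sum_iY_i\Big(f_g(X_i)-\int f_g\,d\mu\Big)+\delta\Big|\frac1n\sum_iY_i\Big|.
\]
Maximize over $g$, take expectations and apply Proposition \ref{reg}. This proves the first claim. The second follows because $1/(2\sqrt n)\le1/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
Truncation increases neither the squared error nor the Lipschitz constant, so assume $|f|\le1$. Let $L=\varepsilon/(24\kappa\,\omega(B/n))$. The $L$-Lipschitz members of the class have an $\varepsilon/8$-net consisting of at most $e^B$ such members. By Proposition \ref{reg}, the expected maximum of $\frac1n\sum_iY_if(X_i)$ over the net is at most $3\kappa L\,\omega(B/n)+n^{-1/2}\le\varepsilon/4$.

By McDiarmid's inequality, this maximum is less than $3\varepsilon/8$ with the stated probability. Every $L$-Lipschitz member then has $\frac1n\sum_iY_if(X_i)<\varepsilon/2$, and so its squared error exceeds $1-\varepsilon$.
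\end{proof}

\subsection{Proof of Proposition \ref{con}}

\begin{proof}
An output is specified by assigning to each index either an element of $T$ or nothing. This gives the size bound.

Let $\|\Delta\|<m/4$. If $Y_i=1$ and $\ip{w_i}{X_i}\ge3m/4$, then $f(X_i+\Delta)>0$. If $Y_j=-1$ and $\ip{w_i}{X_j}\le m/4$ for every positive index $i$, then $f(X_j+\Delta)<0$. For $i\ne j$, the vector $w_i$ is independent of $X_j$. A union bound gives the error estimate.

In the Gaussian case, concentration of Lipschitz functions bounds both probabilities by $\exp(-m^2/(32\sigma_T^2))\le n^{-9/2}$. The total is at most $n^{-3}$. Since $n\err_{m/4}(g)$ is an integer, Markov's inequality gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
The upper bounds follow from Theorem \ref{nec} and Proposition \ref{lc}. For the lower bounds, translate $\mu$ so that it is centered. Take $T$ from Lemma \ref{width}(c) with $h=B/n$. The construction in Section \ref{adaptive} then has size at most $B$.

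\textbf{CASE 1: Gaussian inputs.} Here $m\ge c\,\omega(h)$ and $\sigma_T\le\sigma$. By Proposition \ref{con}, $\delta^*\ge m/4$ whenever $m\ge12\sigma\sqrt{\log n}$. In all cases, therefore, $\delta^*\ge m/4-3\sigma\sqrt{\log n}$.

\textbf{CASE 2: Log-concave inputs.} After a linear change of variables and of the norm, assume $\Sigma=I_d$. Let $\kappa\ge1$ be as in Proposition \ref{lc}. Put $N(x)=\max_{w\in T}\ip wx$, and let $N_*$ be the norm on the span of $T$ whose unit ball is the convex hull of $T$. We first show that
\begin{equation}\label{reverse}
m=\E N(X)\ge\frac{c\,\E N(\Gamma)}{\kappa\log d}.
\end{equation}

Let $W\in T$ maximize $\ip w\Gamma$, and put $M=\E[W\Gamma^\top]$. Then $\tr M=\E N(\Gamma)$, and $M\Gamma$ is the projection of $W$ onto linear functions of $\Gamma$. Pisier's $K$-convexity theorem \citep[Chapter 2]{pisier89} states that this projection has norm at most $C\log d$ on $L^2(\gamma;E)$, for every normed space $E$ of dimension at most $d$. Since $N_*(W)\le1$, we obtain $\E N_*(M\Gamma)\le C\log d$.

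Now apply Proposition \ref{reg} with $n=1$ and the norm $x\mapsto N_*(Mx)+\epsilon\|x\|_2$. Take $\cF$ to be a finite symmetric set of linear functions from its dual ball, and use the second bound in Lemma \ref{width}(a). Letting $\cF$ become dense and $\epsilon\to0$ gives
\[
\E N_*(MX)\le3\kappa\,\E N_*(M\Gamma)\le C\kappa\log d.
\]
By Borell's lemma, the $L^2$ norm of a seminorm of a log-concave vector is at most $C$ times its mean. Since $X$ is isotropic, Cauchy--Schwarz gives
\[
\tr M=\E\ip{MX}X\le\E\big[N_*(MX)N(X)\big]\le C\kappa\log d\cdot\E N(X).
\]
This proves \eqref{reverse}.

It remains to bound the error. The function $N$ is $\sigma$-Lipschitz in the Euclidean norm. The Gaussian Poincar\'e inequality for $N\circ\Phi$, followed by a passage to the limit in Assumption \ref{ass}, gives $\operatorname{Var}N(X)\le\kappa^2\sigma^2$. A log-concave real variable with second moment at most $\sigma^2$ exceeds $t$ with probability at most $e^{1-t/\sigma}$ \citep[Lemma 5.7]{lv}. The bound in Proposition \ref{con} is thus at most
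\[
\frac{16\kappa^2\sigma^2}{m^2}+ne^{1-m/(4\sigma)}.
\]
This is at most $1/4$ when $m\ge C\sigma(\kappa+\log n)$. Hence $\delta^*\ge m/4-C\sigma(\kappa+\log n)$, and \eqref{reverse} completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{lp}}

\begin{proof}
Let $1/p+1/q=1$. The upper bounds use Theorem \ref{nec} and the inequality $\omega(h)\le\sup\E\|U\|_p$ from \eqref{drift}. The lower bounds use Proposition \ref{con}. Below, $s$ disjoint blocks of $b=\lfloor d/s\rfloor$ coordinates are fixed, so that $d/2\le sb\le d$.

\textbf{CASE 1: $1\le p\le2$.} We have $\E\|U\|_p\le d^{1/p-1/2}\sqrt{2h}$. For the lower bound, take $s=\lfloor h/2\rfloor$. Let $T$ consist of the vectors that equal a constant $\pm(sb)^{-1/q}$ on each block and vanish elsewhere. Then $\log(|T|+1)\le h$, and
\[
\sigma_T=(sb)^{1/p-1/2},\qquad m=\sqrt{2s/\pi}\;\sigma_T.
\]
Since $h\ge C\log n$, we have $m\ge12\sigma_T\sqrt{\log n}$, and $m$ has the stated order.

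\textbf{CASE 2: $2<p<\infty$.} Put $t^2=2\log(ed/h)$. For every real $u$,
\[
|u|^p\le(2t)^{p-2}u^2+2^p(|u|-t)_+^p.
\]
Jensen's inequality gives $\E(|U_j|-t)_+^p\le\E(|G_j|-t)_+^p\le C_pe^{-t^2/2}$. Summing over $j$ and using \eqref{drift}, we get $\E\|U\|_p^p\le C_pht^{p-2}$. This is the upper bound.

For the lower bound, the function $\varphi(s)=s\log(2ed/s)$ is increasing on $[1,d]$ and satisfies $\varphi(s+1)\le2\varphi(s)$. Also $\varphi(1)\le h/2<\varphi(d)$. The largest integer $s\le d$ with $\varphi(s)\le h/2$ therefore has $\varphi(s)\ge h/4$. It follows that $\log(2ed/s)\asymp\log(ed/h)$.

Let $T$ consist of the vectors with exactly one nonzero entry in each block, equal to $\pm s^{-1/q}$, and no other nonzero entries. Then $|T|=(2b)^s$, so $\log(|T|+1)\le h$. Moreover,
\[
\sigma_T=s^{1/p-1/2},\qquad m=s^{1/p}\,\E\max_{j\le b}|G_j|\ge c\,s^{1/p}\sqrt{\log(2ed/s)}.
\]
Thus $m/\sigma_T\ge c\sqrt h\ge12\sqrt{\log n}$, and $m$ has the stated order.

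\textbf{CASE 3: $p=\infty$.} For every $h$ we have $\omega(h)\le\E\|G\|_\infty\le C\sqrt{\log d}$. The construction of Case 2 is also valid for $q=1$. Apply it with $h_1=C\log(nd)$ in place of $h$. Since $\log n\le\sqrt d$, we have $\log(ed/h_1)\asymp\log d$. Hence $m\ge c\sqrt{\log d}$ and $s\le C\log(nd)/\log d$.

Each of the at most $n$ linear forms has $s$ nonzero weights. Their maximum is computed by a binary tree with $O(n)$ further weights, using $\max(a,a')=a_+-(-a)_++(a'-a)_+$.
\end{proof}

\subsection{Proof of Corollary \ref{cov}}

\begin{proof}
Assume $\Sigma$ is diagonal, and let $k=\min(\lfloor h\rfloor,d)$. In \eqref{drift} we have $\E U_j^2\le1$ for each $j$ and $\sum_j\E U_j^2\le2h$. If $k=d$, then $\E\sum_j\lambda_jU_j^2\le S(h)$. Otherwise $\lambda_j\le S(h)/k$ for $j>k$, and so
\[
\E\sum_j\lambda_jU_j^2\le S(h)+\frac{2hS(h)}k\le5S(h).
\]
Conversely, the unit vector $W=S(h)^{-1/2}\sum_{j\le k}\sqrt{\lambda_j}\,\sign(G_j)e_j$ has $I(W;\Gamma)\le k\log2\le h$ and $\E\ip W\Gamma=\sqrt{2S(h)/\pi}$.

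The last claim follows from Theorem \ref{main} with $\sigma^2=\lambda_1$. Its hypothesis $B\ge Cn$ holds because $S(h)\le h\lambda_1$.
\end{proof}

\subsection{Proof of Theorem \ref{any}}

\begin{proof}[Proof of \eqref{anyup}]
Let $\cA$ be admissible for $H(2\delta,\eta/n,\eta)$. For each positive observation that is covered, let $A_i$ be the first member of $\cA$ containing $X_i$. Predict $1$ exactly on $\bigcup_iA_i^\delta$. There are at most $(|\cA|+1)^n$ such classifiers.

A positive observation errs only if it is not covered, which has probability at most $\eta$. A negative observation $j$ errs only if $X_j\in A_i^{2\delta}$ for some $i\ne j$. By independence, this has probability at most $n\cdot\eta/n=\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{anylow}]
Let $\cC$ have size $B$ and satisfy $R_n(\cC,\delta)\le\eta/10$. Put $\alpha=1000/(\eta n)$. We build an admissible family from $\cC$.

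For $g\in\cC\cup(-\cC)$, define the closed set $K_g=\{x:\dist(x,\{g=-1\})\ge\delta\}$. Note that $K_g^\delta\subset\{g=1\}$. Each point $x$ carries a list $\ell(x)$ of classifiers $g$ with $x\in K_g$. All lists are initially empty. Put
\[
D(x)=\bigcap_{g\in\ell(x)}\{g=1\},\qquad S=\{x:\mu(D(x))>\alpha\},
\]
where an empty intersection is $\R^d$. For each $g$, put
\[
S_g=\big\{x\in S\cap K_g:\ \mu(D(x)\cap\{g=-1\})\ge\mu(D(x))/8\big\}.
\]
At every stage the lists will be constant on the pieces of a finite Borel partition that does not depend on the sample.

\textbf{Step 1: One classifier makes progress.} We claim that if $s:=\mu(S)>\eta$, then some $g$ has
\[
\mu(S_g)\ge\theta:=\exp\big(-5(B/n+1)/\eta\big).
\]

Let $\widehat g$ minimize \eqref{AT}, with ties broken by a fixed order, and put $g_i=Y_i\widehat g$. Draw $k=\lfloor\eta n/100\rfloor$ auxiliary points from $\mu$, independently of the sample. Then $\alpha k\ge5$. Let $\mathcal I$ be the set of indices $i$ such that $X_i\in S$ and $D(X_i)$ contains an auxiliary point. For $i\in\mathcal I$, let $Z_{(i)}$ be the first such point. Since $e^{-5}<0.01$, we have $0.99\,ns\le\E|\mathcal I|\le ns$.

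The set $\mathcal I$ and the points $Z_{(i)}$ do not depend on the labels. Given the inputs and the auxiliary points, the vector $(\widehat g(Z_{(i)}))_{i\in\mathcal I}$ lies in a fixed set of at most $2^k$ sign vectors. The maximal inequality for Rademacher sums gives
\[
\E\sum_{i\in\mathcal I}Y_i\,\widehat g(Z_{(i)})\le\E\sqrt{2|\mathcal I|\,k\log2}\le0.12\,ns.
\]
The expected number of $i\in\mathcal I$ with $g_i(Z_{(i)})=-1$ is therefore at least $0.435\,ns$.

Given the sample and the event $i\in\mathcal I$, the point $Z_{(i)}$ has law $\mu(\cdot\mid D(X_i))$. Let $\pi_i=\mu(g_i=-1\mid D(X_i))$ when $X_i\in S$, and let $J$ be an independent uniform index. We obtain $\E[\pi_J\mathbb{I}(X_J\in S)]\ge0.435\,s$, and so
\[
\PP(X_J\in S,\ \pi_J\ge1/8)\ge0.435\,s-s/8=0.31\,s.
\]
Also $\PP(X_J\notin K_{g_J})=R_n(\cC,\delta)\le0.1\,s$. Consequently,
\begin{equation}\label{planted}
\PP(X_J\in S_{g_J})\ge\eta/5.
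\end{equation}

Since $X_i$ and $Y_i$ are independent, $I(X_i;g_i)\le I(X_i;\widehat g\mid Y_i)\le I(X_i,Y_i;\widehat g)$. Since $X_J$ is independent of $J$, \eqref{budget} gives
\[
I(X_J;g_J)\le I(X_J;g_J\mid J)\le B/n.
\]
Suppose an event has probability $p$ under a joint law and $p'$ under the product of its marginals. By data processing, $p\log(1/p')$ is at most the mutual information plus $\log2$. For the event in \eqref{planted}, we have $p'\le\max_g\mu(S_g)$. This proves the claim.

\textbf{Step 2: Iteration.} As long as $\mu(S)>\eta$, choose $g$ as in Step 1 and append it to $\ell(x)$ for every $x\in S_g$. Each addition multiplies $\mu(D(x))$ by at most $7/8$. Since $\alpha\ge1/n$, no list ever has more than
\[
t=\lceil\log n/\log(8/7)\rceil\le8\log n
\]
entries. Each round raises the $\mu$-average length of the lists by at least $\theta$. The procedure therefore stops after $M\le t/\theta$ rounds, with $\mu(S)\le\eta$.

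For $x\notin S$, put $A(x)=\bigcap_{g\in\ell(x)}K_g$. Then $x\in A(x)$ and $A(x)^\delta\subset D(x)$, so $\mu(A(x)^\delta)\le\alpha$. Each $A(x)$ is determined by at most $t$ of the $M$ rounds, so there are at most $(M+1)^t$ distinct sets. It follows that
\[
H(\delta,\alpha,\eta)\le t\log(2t/\theta)\le8\log n\,\Big(3\log\log n+\frac{5(B/n+1)}\eta\Big).
\]
Solving for $B$ gives \eqref{anylow}.
\end{proof}

\end{document}
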